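\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\blocks}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{On the Compatibility of Truthfulness and Envy-Freeness\\ for Random Non-Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ indivisible items among $n$ strategic agents, without money. For random additive valuations, there are truthful mechanisms whose outcome is envy-free with high probability. Halpern, Psomas, and Zhang (2026) asked whether incentives can also be handled when the random valuations are not additive.

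We answer the fairness part of this question in the random renaming model, where every agent has a worst-case set function and an independent, uniformly random labeling of the items. The answer depends on the notion of truthfulness. For any number of agents and arbitrary valuations, we give a mechanism that is exactly Bayesian incentive compatible, needs no knowledge of the prior, and is envy-free with probability $1-O(n^5/m)$ whenever $n$ divides $m$. Divisibility is necessary, and the rate $1/m$ is optimal even for agents who never lie. For monotone valuations and any $m$, the same guarantee holds with envy-freeness up to one item. Dominant strategies are too much to ask. For two agents with monotone submodular valuations, the best probability of envy-freeness that a truthful-in-expectation mechanism can guarantee is exactly $1/2$, for every even $m$.
\end{abstract}

\section{Introduction}

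A set $\items$ of $m$ indivisible items is to be divided among a set $\agents$ of $n$ agents. Agent $i$ has a private valuation $v_i:2^\items\to\mathbb{R}$. We would like the allocation $A=(A_1,\dots,A_n)$ to be \emph{envy-free}, meaning that $v_i(A_i)\ge v_i(A_j)$ for all $i,j$. We would also like agents to report their valuations honestly, although no payments are available. In the worst case these goals are out of reach. An envy-free allocation may not exist. Even for two additive agents, no deterministic truthful mechanism that allocates all items guarantees envy-freeness up to one item~\cite{ABCM17}.

Random instances behave much better. When item values are drawn independently and valuations are additive, envy-free allocations exist with high probability once $m$ is somewhat larger than $n$~\cite{DGKPS14,MS21}, and truthful mechanisms can find them~\cite{GNS25,HPZ26}. For non-additive valuations, Benad\`e, Halpern, Psomas, and Verma~\cite{BHPV24} introduced the \emph{random renaming} model: an adversary chooses each agent's valuation, and the names of the items are then shuffled, independently for each agent. They proved that envy-free allocations are likely to exist for two agents with arbitrary valuations, provided $m$ is even. Manurangsi~\cite{Man26} extended this to every $n$ that divides $m$, with failure probability $O(n^2/m^{1/180})$.

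These existence results assume that the valuations are known. Halpern, Psomas, and Zhang~\cite[Section~5]{HPZ26} leave the treatment of incentives in non-additive stochastic settings as an open problem. In this paper we ask whether a truthful mechanism can be envy-free with high probability when nothing is assumed about the valuations except random renaming.

\subsection{Our Contribution}

\paragraph{Bayesian incentive compatibility.}
Our main result, Theorem~\ref{thm:bic} in Section~\ref{sec:bic}, is a positive answer. When $n$ divides $m$, there is a Bayesian incentive compatible (BIC) mechanism that is envy-free with probability $1-O(n^5/m)$. The valuations may have substitutes and complements, and they may be negative or non-monotone. The mechanism is not told the adversary's choices, and it uses only ordinal information. To our knowledge, it is the first truthful mechanism that is envy-free with high probability for general valuations. For fixed $n$, truthfulness costs only a constant factor in the failure probability, since envy-free allocations can fail to exist with probability $\Omega(1/m)$. The bound is also smaller than that of~\cite{Man26}, which has no incentive constraints.

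The difficulty is that truthfulness must be exact. Suppose that we output a uniformly random envy-free allocation. The chance that a given partition is used then depends on how many envy-free allocations there are, and an agent's report influences this number. The influence is small, but that is no protection. An agent may be almost indifferent about the comparisons she misreports, while caring enormously about which partition is used.

Our mechanism removes this influence completely. Averaged over the other agents' renamings, every agent faces the same fixed offer: the partition is uniformly random in a fixed family, and with a fixed probability $\alpha$ she receives the bundle in it that she reported as her favorite. To arrange this, we start from a lottery over envy-free allocations. We \emph{trim} the allocations that some agent would see too often, and then \emph{top up} the ones that she sees too rarely. A top-up for agent $i$ depends on her renaming and on nobody else's, so to every other agent it looks like a uniformly random allocation. The corrections therefore do not interfere with each other. Their total probability is small because of a variance bound (Lemma~\ref{lem:mixing}), which rests on the fact that symmetric groups have no small representations apart from the trivial and sign representations.

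If $n$ does not divide $m$, envy-freeness is impossible already when agents simply count items. In that case we obtain envy-freeness up to one item for all monotone valuations (Corollary~\ref{cor:ef1}).

\paragraph{Dominant strategies.}
For additive valuations, envy-freeness with high probability is compatible with dominant-strategy truthfulness~\cite{GNS25,HPZ26}. In Section~\ref{sec:dsic} we show that this fails for submodular valuations. With two agents, no truthful-in-expectation mechanism can guarantee envy-freeness with probability above $1/2$ (Theorem~\ref{thm:dsic}). Letting one agent choose between two fixed halves attains $1/2$. Thus, for two agents, the optimal guarantee is $1-\Theta(1/m)$ under Bayesian truthfulness and $1/2$ under dominant strategies.

The proof uses an agent who cares much more about how the items are split than about which side she gets. Truthfulness forces the split to be nearly independent of her preference between the sides, which is exactly the preference that determines envy.

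\subsection{Related Work}

The study of envy-freeness for random additive valuations began with Dickerson et al.~\cite{DGKPS14}; see Manurangsi and Suksompong~\cite{MS21} for sharper bounds. Garg, Narayan, and Shen~\cite{GNS25} give a truthful-in-expectation mechanism in this setting. Halpern et al.~\cite{HPZ26} give dominant-strategy and Bayesian mechanisms that also have welfare guarantees. We study fairness only.

Priors that are invariant under renaming are called \emph{neutral}. That such priors help with Bayesian incentives is a known theme. It appears in voting~\cite{MajSen04}, and Gkatzelis, Psomas, Tan, and Verma~\cite{GPTV24} use it to show that a variant of Round-Robin is BIC for additive agents. Round-Robin works with rankings of single items, which say little about an arbitrary set function. From~\cite{BHPV24} we take the model, the lower bound on the failure probability, and the device of making preferences over half-size bundles submodular by adding a concave function of the size.

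Two further ingredients have precedents. Discarding probability in order to meet an interim target exactly is a standard idea in Bayesian mechanism design; see, e.g., Alaei~\cite{Ala14}. Bounding an eigenvalue through its multiplicity is the argument behind mixing in quasirandom groups~\cite{Gow08}. We combine it with the Efron--Stein decomposition~\cite{ES81}.

\section{Preliminaries}

Let $\agents=\{1,\dots,n\}$ with $n\ge2$. An allocation $A=(A_1,\dots,A_n)$ is an ordered partition of $\items$, so every item is allocated. A valuation is any function $v:2^\items\to\mathbb{R}$. It is \emph{monotone} if $v(S)\le v(T)$ whenever $S\subseteq T$. It is \emph{submodular} if $v(S\cup\{a\})+v(S\cup\{b\})\ge v(S)+v(S\cup\{a,b\})$ for all $S$ and all distinct $a,b\notin S$.

\begin{definition}[EF and EF1]
An allocation $A$ is \emph{envy-free (EF)} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$. It is \emph{envy-free up to one item (EF1)} if, for all $i,j$, there is a set $X\subseteq A_j$ with $|X|\le1$ and $v_i(A_i)\ge v_i(A_j\setminus X)$.
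\end{definition}

We write $\Sym(X)$ for the group of permutations of $X$. For $\pi\in\Sym(\items)$, let $v^\pi(S)=v(\pi^{-1}(S))$ and $\pi A=(\pi(A_1),\dots,\pi(A_n))$.

\begin{definition}[Random renaming~\cite{BHPV24}]
Arbitrary \emph{base valuations} $u_1,\dots,u_n$ are fixed. Agent $i$ has valuation $v_i=u_i^{\tau_i}$, where $\tau_1,\dots,\tau_n$ are independent and uniform in $\Sym(\items)$.
\end{definition}

A distribution over valuations is \emph{neutral} if it is invariant under $v\mapsto v^\pi$ for every $\pi$. Drawing valuations independently from neutral distributions is the same as drawing base valuations and then renaming them. Hence a guarantee that holds for all base valuations holds for all independent neutral priors.

A \emph{mechanism} maps a profile $r=(r_1,\dots,r_n)$ of reported valuations to a random allocation. We write $A_i(r)$ for the bundle of agent $i$.

\begin{definition}[Truthfulness]
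Consider the inequality
\[
\E\big[v_i(A_i(v_i,v_{-i}))\big]\ \ge\ \E\big[v_i(A_i(r_i,v_{-i}))\big].
\]
A mechanism is \emph{Bayesian incentive compatible (BIC)} if it holds for all $i$, $v_i$, $r_i$ and all base valuations of the other agents, with the expectation taken over their renamings and the mechanism's coins. It is \emph{truthful in expectation} if the inequality holds for all $i$, $v_i$, $r_i$, $v_{-i}$, with the expectation taken over the coins alone.
\end{definition}

Every deterministic dominant-strategy mechanism, and every lottery over such mechanisms, is truthful in expectation. Probabilities of envy-freeness always refer to truthful reports, and are taken over the valuations and the coins.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] (Efron--Stein inequality~\cite{ES81}.) If $Z$ is a function of independent variables $\pi_1,\dots,\pi_n$, then $\Var Z\le\sum_i\E\Var_{\pi_i}Z$. Here $\Var_{\pi_i}$ is the variance over $\pi_i$ with the other variables fixed.
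\item[(F2)] (See~\cite{JK81}.) An irreducible complex representation of the symmetric group on $N$ letters, other than the trivial and sign representations, has dimension at least $N-1$ if $N\ge5$, and at least $2$ if $N=4$. The irreducible representations of a direct product of finite groups are the tensor products of irreducible representations of the factors.
\end{enumerate}

\section{Bayesian Incentive Compatibility}\label{sec:bic}

\begin{theorem}\label{thm:bic}
Let $n$ divide $m$. There is a BIC mechanism such that, for all base valuations,
\[
\Pr[\text{the outcome is EF}]\ \ge\ 1-\frac{7500\,n^5}{m}.
\]
\end{theorem}

The dependence on $m$ cannot be improved. As noted in~\cite{BHPV24}, if every agent values just one item, then two agents value the same item with probability at least $1/m$, and in that event no allocation is EF.

If $m\le7500n^5$, a mechanism that ignores the reports satisfies the theorem, so we assume $m>7500n^5$. We first define the mechanism and state three lemmas that imply the theorem. The lemmas are proved in Sections~\ref{sec:interim}--\ref{sec:mixing}.

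\subsection{The Trim-and-Top-Up mechanism}

\paragraph{Blocks.}
Let $K=m/n$ and $t=K/6$. Fix a partition $\blocks$ of $\items$ into \emph{blocks} of size $2n$ or $3n$, with at least $t$ blocks of each size. To obtain one, let the number of larger blocks be the integer in $[t,t+2)$ with the parity of $K$. The remaining items form more than $K/4-3\ge t$ smaller blocks. Note that $|\blocks|\le K/2=3t$.

Let $\Omega$ be the set of allocations that split every block equally among the agents. The symbol $\E_A$ denotes the average over $A\in\Omega$, and all densities are with respect to the uniform distribution on $\Omega$. Let $G$ be the group of permutations of $\items$ that map blocks onto blocks. It acts transitively on $\Omega$, and so does its subgroup $H=\prod_{b\in\blocks}\Sym(b)$. For a profile $r$ and $\pi=(\pi_1,\dots,\pi_n)\in G^n$, let $r^\pi=(r_1^{\pi_1},\dots,r_n^{\pi_n})$. The symbol $\E_\pi$ denotes the average over $G^n$.

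\paragraph{Favorites.}
Let $J_i(A)$ be the set of indices $j$ that maximize $r_i(A_j)$, and define
\[
f_i(A;r)=\frac{n}{|J_i(A)|}\cdot\one\{i\in J_i(A)\}.
\]
Since $\Omega$ is closed under reordering the bundles, $\E_Af_i=1$. A draw from the density $f_i$ can be generated as follows: draw a uniform element of $\Omega$, give agent $i$ a random one of her reported favorite bundles, and hand out the other bundles at random. We have $0\le f_i\le n$, so $\E_Af_i^2\le n$. If $\prod_if_i(A;r)>0$, then $A$ is EF for the reported valuations.

\paragraph{Averaging over the other agents.}
For a function $F(A;r)$, let $(\E_{-i}F)(A;r)$ be the average of $F(A;r^\pi)$ over all $\pi\in G^n$ in which $\pi_i$ is the identity. The mechanism can compute this from the reports. Finally, set
\[
\beta=\frac{2500n^3}{m},\qquad \eps=2n\beta,\qquad \alpha=\frac1{1+n\eps}.
\]

\begin{algorithm}[ht]
\caption{Trim-and-Top-Up}\label{alg:main}
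\DontPrintSemicolon
\KwIn{Reported valuations $r_1,\dots,r_n$.}
\KwOut{An allocation in $\Omega$.}
\textbf{Normalize:} let $q=\E_A\prod_jf_j$ and $\psi=\max(0,\,2-q)$.\;
\textbf{Trim:} let $h_i=\E_{-i}\big[\psi\prod_{j\ne i}f_j\big]$ and $\theta_i=1/\max(1,h_i)$ for each $i$, and let $w=\psi\prod_jf_j\theta_j$.\;
\textbf{Top up:} let $d_i=f_i-\E_{-i}w$ for each $i$.\;
\textbf{Fill:} let $c=1-\alpha\,\E_A\big[w+\sum_id_i\big]$.\;
\Return an allocation drawn from the density $p=\alpha\big(w+\sum_id_i\big)+c$.
\end{algorithm}

The mechanism is Algorithm~\ref{alg:main}. The quantities $q,\psi,c$ are functions of $r$, while $h_i,\theta_i,w,d_i,p$ are functions of $A$ and $r$. The density $w$ is supported on allocations that are EF for the reports. Its mass satisfies
\begin{equation}\label{eq:mass}
\E_Aw\ \le\ q\psi\ \le\ 1.
\end{equation}
Let $s(r)=\E_\pi\E_A\,w(A;r^\pi)$ be its average mass under renaming.

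The first lemma says that the top-ups fix every agent's view of the mechanism exactly.

\begin{lemma}\label{lem:interim}
For every $r$ and $i$, we have $d_i\ge0$, $\E_Ad_i=1-s(r)$, and $\E_{-i}\,p=\alpha f_i+1-\alpha$.
\end{lemma}

The second says that little mass needs to be topped up.

\begin{lemma}\label{lem:loss}
For every $r$, we have $s(r)\ge1-\eps$.
\end{lemma}

Its proof uses the following variance bound. For $g:\Omega\to\mathbb{R}$ and $\gamma\in G$, write $g^\gamma(A)=g(\gamma^{-1}A)$.

\begin{lemma}\label{lem:mixing}
Let $g_1,\dots,g_n:\Omega\to\mathbb{R}$ satisfy $|\E_Ag_j|\le1$ and $\E_Ag_j^2\le n$. Let $Z=\E_A\prod_jg_j^{\pi_j}(A)$, where $\pi$ is uniform in $G^n$. Then $\E\Var_{\pi_i}Z\le\beta$ for every $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bic}]
By~\eqref{eq:mass} and Lemmas~\ref{lem:interim} and~\ref{lem:loss}, we have $c\ge1-\alpha(1+n\eps)=0$. So $p$ is nonnegative, and it has mean $1$ by the choice of $c$. The mechanism is therefore well defined.

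Fix an agent $i$, her valuation $v_i$, her report $r_i$, and the other agents' base valuations. The distribution of $v_{-i}$ is unchanged if each $v_j$ is renamed once more by an independent uniform element of $G$. By Lemma~\ref{lem:interim}, the outcome averaged over $v_{-i}$ therefore has density $\alpha f_i+1-\alpha$. Her expected utility is
\[
\alpha\,\E_A\Bigg[\frac1{|J_i(A)|}\sum_{j\in J_i(A)}v_i(A_j)\Bigg]+(1-\alpha)\,\E_A\big[v_i(A_i)\big].
\]
The second term does not depend on $r_i$. The first is at most $\alpha\,\E_A\max_jv_i(A_j)$, with equality when $r_i=v_i$. Hence the mechanism is BIC.

Under truthful reports $v$, the outcome is EF with probability at least $\alpha\,\E_Aw(A;v)$. We may again insert a uniform renaming from $G^n$, so the overall probability is at least
\[
\alpha\,\E[s(v)]\ \ge\ \frac{1-\eps}{1+n\eps}\ \ge\ 1-(n+1)\eps\ \ge\ 1-\frac{7500n^5}{m}.\qedhere
\]
\end{proof}

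\subsection{The top-ups are exact: The proof of Lemma~\ref{lem:interim}}\label{sec:interim}

Call a function $F(A;r)$ \emph{invariant} if $F(\gamma A;r_1^\gamma,\dots,r_n^\gamma)=F(A;r)$ for all $\gamma\in G$. Call it \emph{tied to $i$} if $F(A;r^\pi)=F(\pi_i^{-1}A;r)$ for all $\pi\in G^n$. A function tied to some agent is invariant, and products of invariant functions are invariant.

\begin{observation}\label{obs:tied}
Let $F$ be invariant, and let $a$ be tied to $i$.
\begin{enumerate}
\item[(i)] $\E_{-i}F$ is tied to $i$, and $\E_A(\E_{-i}F)(A;r)=\E_\pi\E_AF(A;r^\pi)$.
\item[(ii)] $\E_{-i}(aF)=a\,\E_{-i}F$.
\item[(iii)] For $j\ne i$, we have $\E_{-j}\,a=\E_Aa$, which does not depend on $A$.
\end{enumerate}
\end{observation}

\begin{proof}
In $(\E_{-i}F)(A;r^\pi)$, agent $i$'s report is renamed by $\pi_i$, and the others are renamed by independent uniform elements of $G$. Applying invariance with $\gamma=\pi_i^{-1}$ leaves those elements independent and uniform, and gives $(\E_{-i}F)(\pi_i^{-1}A;r)$. So $\E_{-i}F$ is tied to $i$. Its mean over $A$ is then unchanged by $\pi_i$, and averaging over $\pi_i$ completes~(i). Part~(ii) holds because $a$ is unaffected by the other agents' renamings. Part~(iii) holds because $\pi_i^{-1}A$ is uniform in $\Omega$ when $\pi_i$ is uniform in $G$.
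\end{proof}

The function $f_i$ is tied to $i$, so $q$ and $\psi$ are invariant. It follows in turn that $h_i$ and $\theta_i$ are tied to $i$, that $w$ is invariant, and that $d_i$ is tied to $i$. Since every $\theta_j\le1$, part~(ii) gives
\[
\E_{-i}w\ \le\ f_i\theta_i\,\E_{-i}\Big[\psi\prod_{j\ne i}f_j\Big]=f_i\theta_ih_i\ \le\ f_i.
\]
Thus $d_i\ge0$. By~(i), $\E_Ad_i=1-s(r)$. Finally,
\[
\E_{-i}\,p=\alpha\big(\E_{-i}w+d_i\big)+\alpha\sum_{j\ne i}\E_{-i}d_j+\E_{-i}c.
\]
The first term is $\alpha f_i$. The remaining terms do not depend on $A$, by~(iii). Both $\E_{-i}\,p$ and $f_i$ have mean $1$, so these terms sum to $1-\alpha$. \qed

\subsection{Trimming loses little: The proof of Lemma~\ref{lem:loss}}\label{sec:loss}

Fix $r$, and regard $f_j,h_j,\theta_j$ as functions of $A$ at this profile. Let $\pi$ be uniform in $G^n$, and put
\[
Q=q(r^\pi)=\E_A\prod_jf_j^{\pi_j}(A),\qquad \Psi=\psi(r^\pi)=\max(0,2-Q).
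\]
Then $\E Q=1$. Lemma~\ref{lem:mixing} gives $\E\Var_{\pi_i}Q\le\beta$ for all $i$, so $\Var Q\le n\beta$ by~(F1). Let $\bar h=\E[Q\Psi]$. Since $1-(Q-1)^2\le Q\Psi\le1$, we have
\begin{equation}\label{eq:hbar}
1-n\beta\ \le\ \bar h\ \le\ 1.
\end{equation}

Because $h_i$ is tied to $i$, its definition gives, for every $g:\Omega\to\mathbb{R}$,
\begin{equation}\label{eq:test}
\E_A[g\,h_i]=\E[Z_g\Psi],\qquad\text{where } Z_g=\E_A\Big[g^{\pi_i}\prod_{j\ne i}f_j^{\pi_j}\Big].
\end{equation}
In particular, $\E_A[f_ih_i]=\bar h$. Now use $\prod_j\theta_j\ge1-\sum_i(1-\theta_i)$, and apply~\eqref{eq:test} with $g=f_i(1-\theta_i)$. This yields
\begin{equation}\label{eq:s}
s(r)\ \ge\ \bar h-\sum_i\E_A\big[f_i(1-\theta_i)h_i\big]=\bar h-\sum_i\E_A\big[f_i\max(0,h_i-1)\big].
\end{equation}

We show that each summand is at most $\beta$. Fix $i$, and let $a=\one\{h_i>1\}$, $\bar a=\E_A[f_ia]\in[0,1]$, and $g=f_i\cdot(a-\bar a)$. Then $\E_Ag=0$ and $\E_Ag^2\le n$. Since $\bar h\le1$,
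\[
\E_A\big[f_i\max(0,h_i-1)\big]\ \le\ \E_A\big[f_ia(h_i-\bar h)\big]=\E_A[g\,h_i]=\E[Z_g\Psi].
\]
The mean of $Z_g$ over $\pi_i$ is zero, whatever the other renamings are. So we may subtract from $\Psi$ its mean over $\pi_i$, and the Cauchy--Schwarz inequality gives
\[
\E[Z_g\Psi]\ \le\ \big(\E\Var_{\pi_i}Z_g\big)^{1/2}\big(\E\Var_{\pi_i}\Psi\big)^{1/2}\ \le\ \beta.
\]
The last step applies Lemma~\ref{lem:mixing} to $Z_g$ and to $Q$. It also uses $\Var_{\pi_i}\Psi\le\Var_{\pi_i}Q$, which holds because $\Psi$ is a $1$-Lipschitz function of $Q$. Together with~\eqref{eq:hbar} and~\eqref{eq:s}, this proves $s(r)\ge1-2n\beta=1-\eps$. \qed

\subsection{Renamed functions are nearly independent: The proof of Lemma~\ref{lem:mixing}}\label{sec:mixing}

Our assumption on $m$ implies $t\ge196n^4$. We have $\Omega=\prod_{b\in\blocks}\Omega_b$, where $\Omega_b$ is the set of equal splits of block $b$. Let $V_b$ be the space of mean-zero functions on $\Omega_b$. Functions on $\Omega$ decompose orthogonally as
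\[
g=\sum_{S\subseteq\blocks}g_S,\qquad g_S\in V_S=\bigotimes_{b\in S}V_b.
\]
Here $g_S$ depends only on the blocks in $S$, and has mean zero in each of them. The component $g_\emptyset$ is the constant $\E_Ag$. An element $\gamma\in G$ maps $V_S$ isometrically onto $V_{\gamma(S)}$.

For a function $g$ and a uniform $\gamma\in G$, define
\[
\omega(S)=\E_\gamma\E_A\big[(g^\gamma)_S(A)^2\big],\qquad
\varphi_S(A,A')=\E_\gamma\big[(g^\gamma)_S(A)\,(g^\gamma)_S(A')\big].
\]
The weights $\omega(S)$ sum to $\E_Ag^2$. Moreover, $\omega(S)$ depends only on the \emph{type} of $S$, by which we mean its numbers of blocks of the two sizes.

\begin{claim}\label{claim:kernel}
Let $A,A'$ be independent and uniform in $\Omega$. Then:
\begin{enumerate}
\item[(i)] $\E_\gamma[g^\gamma(A)g^\gamma(A')]=\sum_S\varphi_S(A,A')$;
\item[(ii)] $|\varphi_S|\le\omega(S)$ everywhere;
\item[(iii)] $\E[\varphi_S(A,A')^2]\le\omega(S)^2\,n^{-|S|}$.
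\end{enumerate}
\end{claim}

\begin{proof}
(i) Let $S\ne S'$, and say $b\in S\setminus S'$. Replace $\gamma$ by $\sigma\gamma$ with $\sigma$ uniform in $\Sym(b)$. This leaves $(g^\gamma)_{S'}$ unchanged and averages $(g^\gamma)_S$ to zero. So all cross terms vanish.

(ii) The kernel $\varphi_S$ is unchanged when an element of $H$ is applied to both arguments, and $H$ is transitive. Hence $\varphi_S(A,A)=\omega(S)$ for every $A$, and the bound follows from Cauchy--Schwarz.

(iii) Consider the operator $(Tf)(A)=\E_{A'}[\varphi_S(A,A')f(A')]$. It is positive semidefinite, has trace $\omega(S)$, commutes with $H$, and has range in $V_S$. The eigenspace of any nonzero eigenvalue is thus an $H$-invariant subspace of $V_S$. By~(F2), its complexification contains a tensor product, over $b\in S$, of irreducible representations of $\Sym(b)$ that occur in $V_b$.

The trivial representation does not occur in $V_b$, because $\Sym(b)$ is transitive on $\Omega_b$. The sign representation does not occur either. Indeed, each point of $\Omega_b$ is fixed by a transposition of two items held by the same agent, so a function that transforms by the sign is zero. Since $|b|\ge2n\ge4$, each factor has dimension at least $n$ by~(F2).

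Every nonzero eigenvalue of $T$ therefore has multiplicity at least $n^{|S|}$, and so is at most $\omega(S)n^{-|S|}$. It follows that $\E[\varphi_S^2]=\tr T^2\le\omega(S)^2n^{-|S|}$.
\end{proof}

Let $\omega_j$ and $\varphi_{j,S}$ be these objects for $g_j$, and note that $0\le\varphi_{j,\emptyset}=(\E_Ag_j)^2\le1$. Subtracting from $Z$ its mean over $\pi_i$ amounts to replacing $g_i$ by $g_i-\E_Ag_i$. We square the result and use the independence of the renamings and Claim~\ref{claim:kernel}(i):
\begin{align}
\E\Var_{\pi_i}Z
&=\E_{A,A'}\Big[\Big(\sum_{S\ne\emptyset}\varphi_{i,S}\Big)\prod_{j\ne i}\Big(\sum_S\varphi_{j,S}\Big)\Big]\notag\\
&\le\sum_{I\subseteq\agents:\ i\in I}\ \ \sum_{(S_j)_{j\in I}}\Big|\E_{A,A'}\prod_{j\in I}\varphi_{j,S_j}\Big|.\label{eq:expand}
\end{align}
The inner sum ranges over tuples of nonempty sets of blocks.

Call a tuple a \emph{double cover} if every block in $\bigcup_jS_j$ lies in at least two of its sets. If some block lies in exactly one set, averaging over $A'$ on that block shows that the term is zero. So only double covers contribute, and in particular $k=|I|\ge2$.

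Consider a double cover whose union has $y$ blocks. Its largest set has at least $y/k\ge y/n$ blocks. Apply Cauchy--Schwarz and Claim~\ref{claim:kernel}(iii) to the largest set and one other set, and apply Claim~\ref{claim:kernel}(ii) to the rest. This gives
\begin{equation}\label{eq:term}
\Big|\E_{A,A'}\prod_{j\in I}\varphi_{j,S_j}\Big|\ \le\ \min\big(n^{-1},\,n^{-y/(2n)}\big)\prod_{j\in I}\omega_j(S_j).
\end{equation}
We treat small and large unions separately. The count for small unions is proved in Appendix~\ref{app:count}.

\begin{claim}\label{claim:count}
Let $|I|=k\ge2$. The sum of $\prod_{j\in I}\omega_j(S_j)$ over all double covers with $y\le t/61$ is at most $n^k(13k/t)^{k/2}$.
\end{claim}

There are $\binom{n-1}{k-1}\le\frac kn\big(\frac{en}{k}\big)^k$ sets $I$ of size $k$ that contain $i$. Also, $13e^2/k\le49$ and $49n^4/t\le1/4$. By~\eqref{eq:term} and Claim~\ref{claim:count}, the double covers with $y\le t/61$ contribute to~\eqref{eq:expand} at most
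\[
\sum_{k=2}^n\frac kn\Big(\frac{en}{k}\Big)^kn^{k-1}\Big(\frac{13k}{t}\Big)^{k/2}
\ \le\ \frac1{n^2}\sum_{k\ge2}k\Big(\frac{49n^4}{t}\Big)^{k/2}
\ \le\ \frac{49n^2}{t}\sum_{k\ge2}\frac{k}{2^{k-2}}
\ =\ \frac{294n^2}{t}.
\]
For the remaining double covers, the total weight of all tuples is at most $\sum_In^{|I|}\le(n+1)^n\le n^{2n}$. Since $t\ge488n^2$, inequality~\eqref{eq:term} bounds their contribution by
\[
n^{2n-t/(122n)}\ \le\ 2^{-t/(244n)}\ \le\ \frac{244n}{t}\ \le\ \frac{122n^2}{t}.
\]
Altogether, $\E\Var_{\pi_i}Z\le416n^2/t=2496n^3/m\le\beta$. \qed

\subsection{When $n$ does not divide $m$}

\begin{corollary}\label{cor:ef1}
For all $n$ and $m$ there is a BIC mechanism that is EF1 with probability $1-O(n^5/m)$ for all monotone base valuations.
\end{corollary}

\begin{proof}
We may assume $m\ge n$. Set aside $m\bmod n$ fixed items and give them to distinct fixed agents. Let $X_i$ be the set that agent $i$ receives in this way, so $|X_i|\le1$. On the set $\items'$ of remaining items, run the mechanism of Theorem~\ref{thm:bic} with the reports $S\mapsto r_i(S\cup X_i)$.

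The valuations $v_i'(S)=v_i(S\cup X_i)$ on $\items'$ are independent and neutral, and $v_i'$ is agent $i$'s true utility for this stage. So the combined mechanism is BIC. Since $|\items'|\ge m/2$, the allocation $A'$ of $\items'$ is EF for $v'$ with probability $1-O(n^5/m)$. In that event, monotonicity gives
\[
v_i(A_i'\cup X_i)\ \ge\ v_i(A_j'\cup X_i)\ \ge\ v_i(A_j')
\]
for all $i,j$. As $A_j'$ is agent $j$'s final bundle with $X_j$ removed, the outcome is EF1.
\end{proof}

\section{Dominant Strategies}\label{sec:dsic}

We now show that BIC cannot be replaced by truthfulness in expectation in Theorem~\ref{thm:bic}. Let $n=2$ and let $m$ be even. Consider the mechanism that fixes a split $\{S,\overline S\}$ with $|S|=m/2$ and lets agent~$1$ choose a side. It is truthful. Some renaming exchanges $S$ and $\overline S$, so agent~$2$ weakly prefers the side she is left with, with probability at least $1/2$. No truthful-in-expectation mechanism has a better guarantee.

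\begin{theorem}\label{thm:dsic}
Let $n=2$, let $m\ge2$ be even, and let $\eta>0$. There is a neutral distribution $\mathcal D$ over monotone submodular valuations with the following property. If $v_1,v_2$ are drawn independently from $\mathcal D$, then every mechanism that is truthful in expectation on the support of $\mathcal D$ is EF with probability at most $1/2+\eta$.
\end{theorem}

The mechanism here may depend on $\mathcal D$. By averaging, for each such mechanism there are also two fixed submodular base valuations on which it is EF with probability at most $1/2+\eta$ under random renaming.

\begin{proof}
Let $\mathcal P$ be the set of unordered splits $P=\{S,\overline S\}$ with $|S|=m/2$. Choose an integer $L\ge|\mathcal P|/\eta$, and let $\delta=1/(4L^2)$. Independently for each $P\in\mathcal P$, draw a \emph{level} $z(P)$ uniformly from $\{1/L,2/L,\dots,1\}$, and draw \emph{signs} $\sigma(S)=-\sigma(\overline S)\in\{-1,1\}$ uniformly and independently of the level. With $\phi(k)=10\big(mk-\binom k2\big)$, define
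\[
v_{z,\sigma}(S)=
\begin{cases}
\phi(|S|)+z(\{S,\overline S\})+\delta\sigma(S)&\text{if }|S|=m/2,\\
\phi(|S|)&\text{otherwise.}
\end{cases}
\]
Let $\mathcal D$ be the distribution of $v_{z,\sigma}$, which is neutral. The increments of $\phi$ are at least $10$, its second differences equal $-10$, and the perturbation lies in $[0,2]$. Hence $v_{z,\sigma}$ is monotone and submodular, and larger bundles are strictly better. An EF allocation must therefore use a split in $\mathcal P$ on which the two agents have opposite signs.

Fix a truthful-in-expectation mechanism and a valuation $v_2$. Let $p_P(z,\sigma)$ be the probability that the mechanism uses the split $P$, in either orientation, when agent~$1$ reports $v_{z,\sigma}$. Define
\[
\overline p_P(z)=\max_\sigma p_P(z,\sigma),\qquad \underline p_P(z)=\min_\sigma p_P(z,\sigma).
\]
We will show that these two quantities are close on average.

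Let $z'$ be obtained from $z$ by raising $z(P)$ by $1/L$, and let $\sigma,\sigma'$ be arbitrary. Write $v=v_{z,\sigma}$ and $v'=v_{z',\sigma'}$. Adding the truthfulness constraints between $v$ and $v'$ gives
\[
\E\big[(v'-v)(A_1(v',v_2))\big]\ \ge\ \E\big[(v'-v)(A_1(v,v_2))\big].
\]
For every bundle $S$, the value $(v'-v)(S)$ is within $2\delta$ of $\one\{S\in P\}/L$. Hence $p_P(z',\sigma')\ge p_P(z,\sigma)-4\delta L$, and since the signs were arbitrary,
\begin{equation}\label{eq:step}
\overline p_P(z)\ \le\ \underline p_P(z')+1/L.
\end{equation}
Now fix all levels except $z(P)$, and sum $\overline p_P-\underline p_P$ over the $L$ values of $z(P)$. Use~\eqref{eq:step} for the first $L-1$ values and $\overline p_P\le1$ for the last. The terms $\underline p_P$ telescope, and the sum is at most $(L-1)/L+1\le2$. Therefore
\[
\E_z\big[\overline p_P(z)-\underline p_P(z)\big]\ \le\ 2/L.
\]

Given $v_2$ and $z$, the agents have opposite signs on $P$ with probability $1/2$. Also, $\sum_P\underline p_P(z)\le1$. So, conditioned on $v_2$,
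\[
\Pr[\text{the outcome is EF}]\ \le\ \frac12\sum_{P\in\mathcal P}\E_z\big[\overline p_P(z)\big]\ \le\ \frac12+\frac{|\mathcal P|}{L}\ \le\ \frac12+\eta.\qedhere
\]
\end{proof}

The proof used only the incentives of agent~$1$. On the same distribution, the mechanism of Theorem~\ref{thm:bic} is EF with probability $1-O(1/m)$.

\section{Conclusion}

Under random renaming, additivity is not needed to reconcile envy-freeness with Bayesian incentives. One mechanism works for all valuations, and for fixed $n$ its failure probability is optimal up to a constant factor. The corresponding statement for dominant strategies is false, already for two submodular agents.

Several questions remain. Our mechanism needs $m=\omega(n^5)$ items, whereas the birthday argument of~\cite{BHPV24} rules out only $m=O(n^2)$. The mechanism also reads entire valuations and takes exponential time, and we make no claim about welfare. Finally, Theorem~\ref{thm:dsic} uses the fact that with two agents one bundle determines the partition. We do not know the best guarantee under dominant strategies for $n\ge3$.

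\appendix
\section{Counting double covers}\label{app:count}

\begin{proof}[Proof of Claim~\ref{claim:count}]
Fix an integer $y$ with $1\le y\le t/61$, and a set $U$ of $y$ blocks. There are at least $t$ blocks of each size. So among the sets $S$ of any given type, the fraction contained in $U$ is at most $(y/t)^{|S|}$.

In a double cover with union $U$, we have $\sum_j|S_j|\ge2y$. The sets are nonempty, so also $\sum_j|S_j|\ge k$. Together these give
\[
\sum_j|S_j|\ \ge\ y+\max(y,k/2).
\]
Each $\omega_j$ is constant on the sets of a given type and has total weight at most $n$. Summing over the possible types of the $S_j$, the double covers with union $U$ therefore have total weight at most $n^k(y/t)^{y+\max(y,k/2)}$. There are at most $(3et/y)^y$ choices of $U$, because $|\blocks|\le3t$. Hence the sum in the claim is at most
\[
n^k\sum_{1\le y\le t/61}(3e)^y\,(y/t)^{\max(y,k/2)}.
\]

Let $F(x)=(3ex/t)^x$, and note that $k/2\le t/61$. Each term with $y\le k/2$ is at most $F(k/2)$. Each term with $y>k/2$ equals $F(y)$. For $0<x\le t/61$ we have $(\ln F)'(x)=\ln(3ex/t)+1\le-1$, so the terms with $y>k/2$ sum to at most $F(k/2)/(1-e^{-1})\le2F(k/2)$. Since $k/2+2\le3^{k/2}$ for $k\ge2$, the sum over $y$ is at most
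\[
3^{k/2}\Big(\frac{3ek}{2t}\Big)^{k/2}\ \le\ \Big(\frac{13k}{t}\Big)^{k/2}.\qedhere
\]
\end{proof}

\end{document}
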